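\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\B}{\mathbf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\Md}{\mathrm M_d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dlog}{dlog}
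\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Analytic continuation of crystalline representations]{Fuchsian systems and analytic continuation of crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crystalline representations are known to be Zariski dense in local Galois deformation spaces. We prove that density already holds along curves. For $p$ odd, every representation of $G_{\Qp}$ on a finite dimensional $\Qp$-vector space is a fibre of a family over a smooth connected affinoid curve in which crystalline fibres accumulate. Up to direct summands, this holds for all $p$ and all finite extensions of $\Qp$. We obtain the crystalline fibres by gluing Fuchsian systems with rational solutions along Frobenius, and we use overconvergence to show that they move in every direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

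\subsection{Density of crystalline representations}
Let $K/\Qp$ be a finite extension, with absolute Galois group $G_K$. A basic question in $p$-adic Hodge theory is how far an arbitrary $p$-adic representation of $G_K$ can be reached from the crystalline ones.

One answer is due to Gao and Liu \cite{GL}. If $T$ is a finite free $\Zp$-representation, then each $T/p^nT$ has a \emph{loose crystalline lift}: it is a quotient of a lattice in a crystalline representation, whose dimension depends on $n$. Gao \cite{Gao} used the Wach modules of these lifts to recover, with an explicit radius, the overconvergence theorem of Cherbonnier and Colmez \cite{CC}. A second answer keeps the dimension fixed. It completes work of Gouv\^ea--Mazur, Colmez, Kisin, Chenevier and Nakamura \cite{GM,Col,Kis,Che,Nak}.

\begin{thm}[B\"ockle--Iyengar--Pa\v sk\=unas \cite{BIP2}]\label{thm dense}
For every residual representation of $G_K$, the crystalline points are Zariski dense in the rigid generic fibre of its framed deformation ring.
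\end{thm}

\subsection{Density along a curve}
Theorem \ref{thm dense} concerns the deformation space as a whole. We show that an individual representation is obtained from crystalline representations of the same dimension by analytic continuation in one variable.

\begin{thm}\label{thm main}
Let $\rho:G_{\Qp}\to\GL_d(\overline{\mathbb Q}_p)$ be a continuous representation whose semisimplified reduction is defined over $\Fp$; for instance, $\rho$ can be any representation with values in $\GL_d(\Qp)$. If $p=2$, suppose that $\det\rho$, viewed as a character of $\mathbb Q_2^\times$, is trivial on $-1$. Then there are a smooth connected affinoid curve $C$ over $\Qp$ and a continuous representation
$$\rho_C:G_{\Qp}\to\GL_d(\cO(C))$$
with the following properties.
\begin{enumerate}
\item The fibre of $\rho_C$ at some point $c_*\in C(\overline{\mathbb Q}_p)$ is isomorphic to $\rho$.
\item There is a convergent sequence $c_1,c_2,\ldots$ in $C(\Qp)$ at which the fibres are crystalline, with regular and pairwise different sets of Hodge--Tate weights.
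\end{enumerate}
In particular, the crystalline fibres are Zariski dense in $C$.
\end{thm}

\begin{cor}\label{cor main}
Let $p$ be any prime, $K/\Qp$ any finite extension, and $T$ a finite free $\Zp$-representation of $G_K$.
\begin{enumerate}
\item $T[1/p]$ is a direct summand, over $\Qp$, of a fibre of a family of representations of $G_K$ over a smooth connected affinoid curve which has crystalline fibres $V_1,V_2,\ldots$ at a convergent sequence of distinct $\Qp$-points.
\item The family can be chosen so that, for some integer $c$ and all $n\geq1$, the representation $T/p^nT$ is a quotient of a lattice in $V_1\oplus\cdots\oplus V_{cn}$.
\end{enumerate}
\end{cor}

\begin{rem}
\begin{enumerate}
\item Theorem \ref{thm main} is not a formal consequence of Zariski density. The points $(p^n,p^{n!})$ are Zariski dense in the bidisc, but the image of an affinoid curve contains only finitely many of them.
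\item No assumption is made on the Sen weights of $\rho$, and $\rho$ need not be trianguline. The deformation ring may be obstructed.
\item The hypotheses on $\rho$ serve only to find a crystalline point \emph{over $\Qp$} on the right component. We do not know whether the passage to a direct summand can be avoided in the remaining cases.
\end{enumerate}
\end{rem}

\subsection{Strategy of proof}
The Fargues--Fontaine curve is an annulus whose two boundary circles are glued by Frobenius. On this annulus there is a function $z$ which is small on one circle, large on the other, and equal to $1$ at the zero of Fontaine's $t$. Consider a Fuchsian system with small residues and poles at $z=0,1,\infty$. If its exponents at $\infty$ and $0$ match under $z\mapsto z^p$, and its solutions are rational, then it can be glued to give a crystalline representation close to a given one.

For $d\geq3$ these systems have accessory parameters, which are hard to control directly. We introduce the eigenvalues of the residue at $1$ one at a time, on widely separated $p$-adic scales. At each scale only a hypergeometric system is needed. It follows that crystalline points accumulate on an \emph{open} subset of the $\Qp$-points of the exceptional divisor of a weighted blow-up (Theorem \ref{thm local}). A curve which meets this open set can be moved slightly so as to contain a new crystalline point. It then still meets the open set, so the process can be repeated indefinitely.

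\subsection{Structure of the paper}
In \S\ref{sec fuchs} we construct the Fuchsian systems. In \S\ref{sec glue} we attach Galois representations to them and compute the derivative of this construction. In \S\ref{sec main} we prove the main theorem and compare it with earlier work.

\subsection{Notations}
\subsubsection{Matrices}
We normalize $|p|=p^{-1}$, write $v$ for the valuation, and give tuples of matrices the maximum norm. We write $E_{11}=\diag(1,0,\ldots,0)$, and $\mathfrak b\subset\Md(\Qp)$ for the upper triangular matrices. For a tuple of integers $n=(n_i)$, put $x^n=\diag(x^{n_i})$. A map between open subsets of $\Qp$-Banach spaces is \emph{analytic} if it is locally a convergent power series.

\subsubsection{Galois representations}
Let $\chi$ be the cyclotomic character, $\Gamma=\mathrm{Gal}(\Qp(\mu_{p^\infty})/\Qp)$, and $\underline\varepsilon$ a compatible system of primitive $p^n$-th roots of unity. Put $u=[\underline\varepsilon]-1$ and $t=\log(1+u)$. The \emph{weights} of a crystalline representation are the jumps of the filtration on the covariant $D_{\mathrm{cris}}$.

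\section{Fuchsian systems with rational solutions}\label{sec fuchs}
This section involves no Galois representations. Its goal is Proposition \ref{prop pairs}.

\subsection{Pairs and local normal forms}
For a \emph{pair} $A=(A_0,A_1)\in\Md(\Qp)^2$, put $A_\infty=A_0+A_1$ and consider
\begin{equation}\label{eq system}
\frac{dY}{dz}=\Big(\frac{A_0}{z}+\frac{A_1}{z-1}\Big)Y.
\end{equation}
We call $A$ \emph{rational} if \eqref{eq system} has a solution in $\GL_d(\Qp(z))$. Such a solution is holomorphic and invertible outside $0,1,\infty$. We call $A$ \emph{balanced} if $A_0$ has $d$ distinct eigenvalues in $\Qp$ and $A_\infty$ is conjugate to $pA_0$. We will use two standard local facts.

\subsubsection{}\label{fact lattice}
Let $Y\in\GL_d(\Qp(\!(x)\!))$, and suppose $Y'Y^{-1}$ has at most a simple pole. Then $Ygx^{-n}\in\GL_d(\Qp[\![x]\!])$ for some $g\in\GL_d(\Qp)$, where $n\in\mathbb Z^d$ lists the eigenvalues of the residue. Indeed, the lattice $Y^{-1}\Qp[\![x]\!]^d$ is stable under $x\,d/dx$, so it has a homogeneous basis.

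\subsubsection{}\label{fact normal}
Let $o=0,1,\infty$, with local coordinate $x=z,z-1,1/z$ and residue $R=A_0,A_1,-A_\infty$ respectively. Fix $N\geq1$. For small $A$ there is a unique matrix polynomial $H_o(A)=1+O(x)$ of degree at most $N$ such that the substitution $Y=H_o(A)\widetilde Y$ turns \eqref{eq system} into
$$x\,d\widetilde Y/dx=(R+O(x^{N+1}))\widetilde Y.$$
It is analytic in $A$ and equals $1$ for $A=0$. This holds because $n-\ad R$ is invertible for $1\leq n\leq N$.

\subsection{Three constructions}
We begin with hypergeometric systems. Suppose that $A_0=\diag(\alpha_i)$ has distinct entries, and that $A_1=ef$ with $e$ a column and $f$ a row. Since $\det(n-A_\infty)/\det(n-A_0)=1-f(n-A_0)^{-1}e$, the pair is balanced if and only if
\begin{equation}\label{eq rankone}
e_if_i=-\frac{\prod_j(\alpha_i-p\alpha_j)}{\prod_{j\neq i}(\alpha_i-\alpha_j)}\qquad(1\leq i\leq d).
\end{equation}

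\begin{lemma}\label{lem hyper}
Let $A$ be such a balanced pair. Suppose that the $\alpha_i$ are positive integers with $\alpha_{i+1}>\beta_i:=p\alpha_i$. Then $A$ is rational. More precisely, it has a polynomial solution $Y$ such that $Yz^{-\alpha}$ is holomorphic and invertible at $0$, and $Yz^{-\beta}$ is holomorphic and invertible at $\infty$.
\end{lemma}
\begin{proof}
A vector $\sum y_nz^n$ is a solution if and only if $(n-A_0)y_n=(n-1-A_\infty)y_{n-1}$ for all $n$. Put $r(n)=\prod_j(n-\beta_j)/(n-\alpha_j)$, so that $(n-A_\infty)(n-A_0)^{-1}e=r(n)e$. Fix $i$, let $y_{\alpha_i}$ be the $i$-th basis vector, and put
$$y_n=-f_i\Big(\prod_{\alpha_i<j<n}r(j)\Big)(n-A_0)^{-1}e\qquad(\alpha_i<n\leq\beta_i),$$
with all other $y_n$ zero. The recurrence holds because $r(\beta_i)=0$. The other factors $r(j)$ are non-zero, so $y_{\beta_i}$ is a non-zero eigenvector of $A_\infty$ with eigenvalue $\beta_i$. Take this solution as the $i$-th column of $Y$.
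\end{proof}

The second construction is pullback by Frobenius.

\begin{lemma}\label{lem frob}
Let $A$ be rational and balanced, with $|A|\leq1$. Then there is $g\in\GL_d(\Zp)$ with $|g-1|\leq|A|/p$ such that $(pA_0,\,pgA_1g^{-1})$ is rational and balanced.
\end{lemma}
\begin{proof}
Cover $\mathbb P^1$ by $U_0=\{|z-1|\geq1\}\cup\{\infty\}$ and $U_1=\{|z|=1\}$. Put $f_0=z^p$ and $f_1=1+(z-1)^p$. On $U_0\cap U_1$ we have $|f_0-f_1|\leq|p|$, and a rational solution $Y$ satisfies $|Y^{(n)}Y^{-1}|\leq|A|$ for $n\geq1$. Since $Y$ is holomorphic on the residue discs of $U_0\cap U_1$, Taylor's formula shows that $\Theta=Y(f_0)Y(f_1)^{-1}$ satisfies $|\Theta-1|\leq|A|/p$ there.

A function on $U_0\cap U_1$ is a sum of functions on $U_0$ and $U_1$ of no greater norm. By successive approximation, $\Theta=\Theta_0^{-1}\Theta_1$ with $\Theta_i\in\GL_d(\cO(U_i))$ and $|\Theta_i-1|\leq|A|/p$. We may arrange that $\Theta_0(0)=1$. The matrices $\Theta_iY(f_i)$ glue to a rational matrix, holomorphic and invertible outside $0,1,\infty$. Its logarithmic differential has simple poles. The residues are $pA_0$, $p\Theta_1(1)A_1\Theta_1(1)^{-1}$ and a conjugate of $-pA_\infty$.
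\end{proof}

The third construction is a Schlesinger transformation, which superposes a small pair on a hypergeometric one. Let $d\geq2$, let $A$ and $Y$ be as in Lemma \ref{lem hyper}, and put
$$\lambda=\operatorname{tr}A_1=\sum_i(\beta_i-\alpha_i),\qquad D=\diag(1,\ldots,1,(z-1)^{-\lambda}).$$
By \S\ref{fact lattice} there is a line $\ell\subset\Qp^d$ such that $YhD$ is holomorphic and invertible at $1$ whenever $h\in\GL_d(\Qp)$ has its last column in $\ell$. Write $k(h)$ for its value at $1$. Multiplying $h$ on the right by $\GL_{d-1}\times\GL_1$, we see that $k(h)$ runs through all $k$ with $A_1=k\diag(0,\ldots,0,\lambda)k^{-1}$. The line $\ell$ is not a coordinate axis, because the $i$-th column of $Y$ vanishes at $1$ to order at most $\beta_i-\alpha_i<\lambda$.

\begin{lemma}\label{lem schles}
Fix such an $h$. Let $B$ be a rational pair with $B_0$ lower triangular, $B_\infty$ upper triangular and $B_1=h'\diag(b_1,\ldots,b_{d-1},0)h'^{-1}$. If $(B,h')$ is close enough to $(0,h)$, then there is a rational pair $A'$ such that:
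\begin{enumerate}
\item $A'_0$ has eigenvalues $\alpha_i+(B_0)_{ii}$, and $A'_\infty$ has eigenvalues $\beta_i+(B_\infty)_{ii}$;
\item $A'_1=k'\diag(b_1,\ldots,b_{d-1},\lambda)k'^{-1}$ for some $k'$;
\item $(A',k')\to(A,k(h))$ as $(B,h')\to(0,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use \S\ref{fact normal} with $N=\beta_d+\lambda$, and put
$$W_0=H_0(B)z^{-\alpha},\qquad W_1=H_1(B)h'D,\qquad W_\infty=H_\infty(B)z^{-\beta}.$$
Consider polynomial rows $r$ of degree at most $\beta_d$ such that $rW_o$ is holomorphic at $o$ for $o=0,1,\infty$. There are $d(\beta_d+1)$ unknowns and $\sum\alpha_i+\lambda+\sum(\beta_d-\beta_i)=d\beta_d$ linear conditions, which depend continuously on $(B,h')$. At $(0,h)$ the conditions say that $rY^{-1}$ has no poles on $\mathbb P^1$. So the solution space has dimension $d$, and the conditions are independent.

Near $(0,h)$ we therefore have a basis of solutions forming the rows of a matrix $Q$ which tends to $Y$. The conditions force $\det Q$ to be a non-zero constant times $z^{\sum\alpha_i}(z-1)^\lambda$. Hence each $QW_o$ is invertible at $o$.

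Let $Y_B$ be a rational solution for $B$. By the triangularity assumptions, the logarithmic differential of $W_o^{-1}Y_B$ has a simple pole at $o$. Its residues at $0,1,\infty$ are respectively
$$\diag(\alpha_i+(B_0)_{ii}),\qquad \diag(b_1,\ldots,b_{d-1},\lambda),\qquad-\diag(\beta_i+(B_\infty)_{ii}).$$
So $QY_B$ solves the system of a pair $A'$, whose residues are the conjugates of these matrices by $(QW_o)(o)$.
\end{proof}

\subsection{Pairs with prescribed asymptotics}
Call a matrix \emph{generic} if it has $d$ distinct eigenvalues $\alpha_i$ in $\Qp$, and $\alpha_i\neq p\alpha_j$ for all $i,j$.

\begin{prop}\label{prop pairs}
Let $1\leq r\leq d$. Let $a_0$ be generic, $g\in\GL_d(\Qp)$ and $\delta\in(\Qp^\times)^r$, and suppose that $(a_0,\delta_1gE_{11}g^{-1})$ is balanced. For every $\epsilon>0$ there is $M$ with the following property. For all integers $m_1\geq M$ and $m_{j+1}\geq m_j+M$, there is a rational balanced pair
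$$A_0=p^{m_1}a_0',\qquad A_1=g'\diag(p^{m_1}\delta'_1,\ldots,p^{m_r}\delta'_r,0,\ldots,0)g'^{-1},$$
where $(a_0',g',\delta')$ is within $\epsilon$ of $(a_0,g,\delta)$, and the eigenvalues of $A_0$ are integers in $[0,Mp^{m_r}]$.
\end{prop}
\begin{proof}
We are free to move $(a_0,g,\delta)$ by an arbitrarily small amount.

\textbf{Step 1.} \emph{The first scale.} Fix $c$ so large that $\widehat A=p^c(a_0,\delta_1gE_{11}g^{-1})$ satisfies $|\widehat A|<\min(1,\epsilon/|g|)$. The tuples of positive integers with $\alpha_{i+1}>p\alpha_i$ are dense in $\Zp^d$. Since the right side of \eqref{eq rankone} is continuous and non-zero at a generic matrix, we can move $(a_0,g,\delta)$ so that $\widehat A$ is conjugate to a pair as in Lemma \ref{lem hyper}. For $r=1$ we conclude by applying Lemma \ref{lem frob} to $\widehat A$ a total of $m_1-c$ times. The accumulated conjugating matrix is within $|\widehat A|$ of $1$, however large $m_1$ is.

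\textbf{Step 2.} \emph{The other scales.} Let $r\geq2$, and use the notation preceding Lemma \ref{lem schles} for $\widehat A$. Choose $h$ so that $k(h)$ has columns $g_2,\ldots,g_d,g_1$, where the $g_i$ are the columns of $g$. Put $b=\delta_2hE_{11}h^{-1}$. Let $b_0$ be the lower triangular matrix with
$$(b_0)_{ii}=b_{ii}/(p-1),\qquad (b_0)_{ij}=-b_{ij}\quad(i>j).$$
Then $b_0+b$ is upper triangular with diagonal entries $p(b_0)_{ii}$.

We may suppose that $b_0$ is generic. Indeed, $hE_{11}h^{-1}$ can be any product $ef$ with $fe=1$ and $f\ell=0$. As $\ell$ is not a coordinate axis, we can have all $f_i\neq0$, and then the $e_if_i$ are arbitrary with sum $1$. So genericity is a non-empty Zariski open condition on $h$. It is achieved by a small change of $h$, which changes $g$ slightly and does not change $\widehat A$.

Apply the induction hypothesis to $(b_0,h,(\delta_2,\ldots,\delta_r))$, with a sufficiently small error and the exponents $m_j-m_1+c$ for $j\geq2$. We get a rational balanced pair $B$. For large $M$ it is close to $0$, and $p^{m_1-m_2-c}(B_0,B_\infty)$ is close to $(b_0,b_0+b)$. These matrices have distinct eigenvalues in $\Qp$, so $B_0$ and $B_\infty$ preserve flags close to the two opposite coordinate flags. After conjugation by a matrix close to $1$, the matrix $B_0$ is lower triangular and $B_\infty$ is upper triangular. Since $B$ is balanced, closeness also gives $(B_\infty)_{ii}=p(B_0)_{ii}$.

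Lemma \ref{lem schles} now gives a rational balanced pair close to $\widehat A$. Apply Lemma \ref{lem frob} to it $m_1-c$ times. The result has the required form, and its eigenvalues at $0$ are the non-negative integers $p^{m_1-c}(\alpha_i+(B_0)_{ii})=O(p^{m_r})$.
\end{proof}

\section{Gluing along Frobenius}\label{sec glue}
In this section we fix a crystalline representation $\rho_0:G_{\Qp}\to\GL_d(\Zp)$. Let $X$ be the rigid generic fibre of the framed deformation ring, over $\Zp$, of its reduction. Evaluation at topological generators $\sigma_1,\ldots,\sigma_l$ of $G_{\Qp}$ embeds $X$ as a closed subspace of an open polydisc in $\Md^{\,l}$.

\subsection{A fundamental annulus}
Fix $r$ slightly smaller than $p^{-1/(p-1)}$. Let $\B$ be the period ring of the closed annulus $r\leq|[\underline\varepsilon-1]|\leq r^{1/p}$, in the sense of \cite{FF}. Let $\B_0$ and $\B_\infty$ be the rings of its inner and outer circles. These are Banach algebras with an action of $G_{\Qp}$, and Frobenius is an isometry $\varphi:\B_0\to\B_\infty$. The ring $\B$ contains the analytic functions of $u$ on $r\leq|u|\leq r^{1/p}$. Put
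$$z=1-\frac{\varphi(u)}{pu}.$$
On this annulus $t$ is a unit times $z-1$, and $z$ is $-u^{p-1}/p$ times a function at distance less than $1$ from $1$. Consequently:
\begin{itemize}
\item $z$ is a unit, of norm $r_0<1$ on the inner circle and $r_\infty>1$ on the outer circle;
\item $\gamma(z)/z$ and $\gamma(z-1)/(z-1)$ are at distance less than $1$ from $1$, uniformly in $\gamma\in\Gamma$ (the second lies in $1+u\Zp[\![u]\!]$);
\item in $\B_\infty$ we have $\varphi(z)=\kappa z^pw$, with $\kappa=(-p)^{p-1}$ and $|w-1|<1$.
\end{itemize}

A \emph{gluing datum} is a finite free $\B$-module $M$ with a continuous semilinear $G_{\Qp}$-action and an equivariant $\varphi$-semilinear bijection $M\otimes\B_0\to M\otimes\B_\infty$. It defines an equivariant bundle on the Fargues--Fontaine curve. For $\Phi,g\in\GL_d(\Qp)$ and $k\in\mathbb Z^d$, put
$$M(\Phi,g,k)=g(z-1)^{-k}\B^d\subset\B[1/t]^d,$$
with the coordinatewise Galois action and with Frobenius $\Phi\varphi$. We need two facts.

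\subsubsection{}\label{fact exact}
The sequence $0\to\Qp\to\B\xrightarrow{\varphi-1}\B_\infty\to0$ is exact. This is the cohomology of the structure sheaf of the curve; see \cite[\S II.2]{FS}.

\subsubsection{}\label{fact cris}
A $\Qp$-representation $V$ is crystalline if and only if $V\otimes\B\simeq M(\Phi,g,k)$ for some $\Phi,g,k$. In that case $\Phi$ is a matrix of Frobenius on $D_{\mathrm{cris}}(V)$, and the $k_i$ are the weights; see \cite[Ch.~10]{FF}.

\subsection{The gluing map}
Identify $\rho_0\otimes\B$ with $M(\Phi_0,g_0,k)$, where $k_1\geq\cdots\geq k_d$. The standard basis of $\rho_0$ becomes the columns of $g_0(z-1)^{-k}S_0$, for some $S_0\in\GL_d(\B)$. Use \S\ref{fact normal} with a fixed $N>k_1-k_d$.

Consider tuples $(\Phi,g,A,F_0,F_\infty)$ close to $(\Phi_0,g_0,0,1,1)$. Here $A$ is a pair, and $F_0$ and $F_\infty$ are matrices of analytic functions on the closed discs $|z|\leq r_0$ and $|1/z|\leq1/r_\infty$. Put
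\begin{align*}
W&=H_1(A)\,g\,(z-1)^{-k}&&\in\GL_d(\B[1/t]),\\
P&=F_\infty(z)\,\Phi\,w^{-A_0}F_0(\varphi z)^{-1}&&\in\GL_d(\B_\infty),\\
U_\sigma&=F_0(\sigma z)\,(\sigma z/z)^{A_0}F_0(z)^{-1}&&\in\GL_d(\B_0),
\end{align*}
where the powers are defined by $\exp$ and $\log$. Fix a closed complement of $\Qp$ in $\B$. By \S\ref{fact exact} and the implicit function theorem, there is a unique small matrix $Z$ with entries in this complement such that
$$S=WS_0(1+Z)\quad\text{satisfies}\quad P\varphi(S)=S.$$
Moreover $Z$ is analytic in the tuple. Fix a continuous linear projection $\mathrm{pr}:\B_0\to\Qp$, and define the analytic map
$$\cR(\Phi,g,A,F_0,F_\infty)=\big(\mathrm{pr}(S^{-1}U_{\sigma_i}^{-1}\sigma_i(S))\big)_{i}\in\Md(\Qp)^l.$$
Its value at the base tuple is $\rho_0$.

\begin{lemma}\label{lem cris}
Suppose that $A$ is rational, $A_0$ is diagonalizable, $A_\infty=p\Phi A_0\Phi^{-1}$ and $g^{-1}A_1g\in\mathfrak b$. Suppose also that $F_0z^{A_0}$ and $F_\infty z^{A_\infty}$ solve \eqref{eq system}. Then $\cR(\Phi,g,A,F_0,F_\infty)$ is a crystalline point of $X(\Qp)$, with weights $n_i=k_i+(g^{-1}A_1g)_{ii}$.
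\end{lemma}
\begin{proof}
The eigenvalues of $A_0$ are integers. The solution $Y=F_0z^{A_0}$ is rational, and $F_\infty z^{A_\infty}=YC$ for a constant matrix $C$. Thus
$$U_\sigma^{-1}\sigma(Y)=Y,\qquad P\varphi(Y)=F_\infty\Phi z^{pA_0}\kappa^{A_0}=Y\Phi',\quad\text{where }\Phi'=C\Phi\kappa^{A_0}.$$
The logarithmic differential of $W^{-1}Y$ has a simple pole at $z=1$, and its residue is triangular with diagonal $(n_i)$. By \S\ref{fact lattice}, the matrix $W^{-1}Yg'(z-1)^{-n}$ is holomorphic and invertible at $1$ for some constant $g'$. It then lies in $\GL_d(\B)$, because $z$ and $\det H_1(A)$ are units of $\B$.

So multiplication by $Y$ identifies $M(\Phi',g',n)$ with $W\B^d$. Frobenius becomes $P\varphi$, and on the inner circle $\sigma$ acts by $U_\sigma^{-1}\sigma$. The columns of $S$ form a Frobenius invariant basis. By \S\ref{fact exact}, their $\Qp$-span $V$ is the space of all Frobenius invariants. Hence $V$ is Galois stable, with matrices $S^{-1}U_\sigma^{-1}\sigma(S)\in\GL_d(\Qp)$. As these are close to $\rho_0$ on the $\sigma_i$, they define a point of $X$. Now apply \S\ref{fact cris}.
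\end{proof}

Taking $A=0$ and $F_0=F_\infty=1$, we see that any small change of $(\Phi_0,g_0)$ is realized by a crystalline point close to $\rho_0$.

\subsection{Small denominators}
The series $F=\sum F_{(n)}z^n$, with $F_{(0)}=1$, gives a solution $Fz^{A_0}$ exactly when
\begin{equation}\label{eq rec}
(n-\ad A_0)F_{(n)}=-A_1\sum_{j<n}F_{(j)}\qquad(n\geq1).
\end{equation}
This has resonances arbitrarily close to $A=0$, so $F$ does not depend analytically on $A$. However, \eqref{eq rec} has a unique solution in formal power series in $A$. Each factor $A_0$ or $A_1$ in $F_{(n)}$ comes with one denominator from $\{1,\ldots,n\}$. So the part of $F_{(n)}$ of degree $i$ has norm at most $(n|A|)^i$.

Let $F_0^{[d]}(A)$ be the part of the formal solution of degree at most $d$ in $A$. It is a polynomial in $A$ whose coefficients converge on $|z|<1$. In the variable $1/z$, the system \eqref{eq system} is that of the pair $(-A_\infty,A_1)$, and this defines $F_\infty^{[d]}(A)$. To first order in $A$,
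\begin{equation}\label{eq first}
F_0^{[d]}(A)=1+A_1\log(1-z)+\cdots,\qquad F_\infty^{[d]}(A)=1+A_1\log(1-1/z)+\cdots.
\end{equation}

\begin{lemma}\label{lem denom}
Fix $c>0$ and a compact set $\mathcal K$ of matrices having $d$ distinct eigenvalues in $\Qp$. Let $A$ be rational, with $A_0\in p^m\mathcal K$ and $|A_1|\leq cp^{-m}$. Suppose that the eigenvalues of $A_0$ lie in the real interval $[-cp^{dm},cp^{dm}]$. Then there is a solution $F_0z^{A_0}$ with
$$\sup_{|z|\leq r_0}|F_0-F_0^{[d]}(A)|=O(p^{-(d+1)m})\qquad(m\to\infty).$$
The same holds with any radius less than $1$ in place of $r_0$.
\end{lemma}
\begin{proof}
Conjugating by a matrix in a fixed compact set, we may assume that $A_0=\diag(\alpha_i)$ and $|A|\leq p^{-e}$, with $e=m+O(1)$ an integer. By \S\ref{fact lattice} there is a solution $Fz^{A_0}$ with $F(0)=1$. By column operations, we can arrange that the $(i,j)$ entry of $F_{(n)}$ vanishes whenever $n=\alpha_i-\alpha_j>0$. The remaining entries are determined by \eqref{eq rec}.

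For each difference $b=\alpha_i-\alpha_j$, counting multiples of the powers of $p$ gives
$$\sum_{1\leq n'\leq n,\ n'\neq b}\max(0,v(n'-b)-e)\leq np^{-e}+\log_p(n+2cp^{dm}).$$
Hence $|F_{(n)}|\leq\big(p^{np^{-e}}(n+2cp^{dm})\big)^{d^2}$.

If $n\geq p^{e/2}$, then $p^{dm}=O(n^{2d})$. So for large $m$ we have $|F_{(n)}|r_0^n=O(r_1^n)$ with a fixed $r_1<1$. The terms of $F_0^{[d]}(A)$ satisfy the same bound. In this range both are $O(p^{-(d+1)m})$.

If $n<p^{e/2}$, there is no resonance up to order $n$, and the formal series for $F_{(n)}$ converges to it. The error in this term is at most $(n|A|)^{d+1}r_0^n$, which is $O(p^{-(d+1)m})$ uniformly in $n$.
\end{proof}

\subsection{The tangent map}
Suppose now that $p\Ad\Phi_0-1$ is invertible on $\Md(\Qp)$. For $\pi=(\Phi,g,h,a)\in\GL_d(\Qp)^3\times\mathfrak b$ close to $\pi_0=(\Phi_0,g_0,1,0)$, put
$$A_1=gag^{-1},\qquad A_0=(p\Ad\Phi-1)^{-1}A_1,$$
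so that $A_\infty=p\Phi A_0\Phi^{-1}$. Define an analytic map to $\Md(\Qp)^l$ by
$$\Psi(\pi)=h\,\cR\big(\Phi,g,A,F_0^{[d]}(A),F_\infty^{[d]}(A)\big)\,h^{-1}.$$

\begin{prop}\label{prop tangent}
If $k_1>\cdots>k_d$, then $X$ is smooth at $\rho_0$, and the image of $d\Psi$ at $\pi_0$ contains $T_{\rho_0}X$.
\end{prop}
\begin{proof}
No two eigenvalues of $\Phi_0$ have ratio $p$. Hence $\mathrm{Hom}(\rho_0,\rho_0(1))=0$, so $H^2(G_{\Qp},\ad\rho_0)=0$, which gives smoothness. We may assume that $g_0=1$. Let $\rho_\epsilon$ be a deformation of $\rho_0$ to $\Qp[\epsilon]/\epsilon^2$.

\textbf{Step 1.} \emph{Descent.} Let $\cA\subset\B$ be the ring of functions of $u_n=\varphi^{-n}(u)$ which converge on a neighbourhood of the annulus $r^{1/p^n}\leq|u_n|\leq r^{1/p^{n+1}}$. We have $\cA/t=\Qp(\mu_{p^{n+1}})$, with its usual $\Gamma$-action. The $(\varphi,\Gamma)$-module of $\rho_\epsilon$ is overconvergent \cite{CC}. Over the Robba ring with $t$ inverted, that of $\rho_0$ is generated by $D_{\mathrm{cris}}(\rho_0)$ \cite{Ber02}. So for large $n$, the gluing datum of $\rho_\epsilon$ descends to $\cA[\epsilon]$, and lifts $(z-1)^{-k}\cA^d$.

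Identify the descended module with $(z-1)^{-k}\cA[\epsilon]^d$. Then $\gamma\in\Gamma$ acts by $(1-\epsilon c_\gamma)\gamma$, where $c_\gamma$ is a locally analytic cocycle with values in
$$\mathfrak E=\{(x_{ij}):x_{ij}\in t^{k_j-k_i}\cA\}.$$

\textbf{Step 2.} \emph{The $\Gamma$-action.} Put $\eta=\big(\lim_{\gamma\to1}c_\gamma/\log\chi(\gamma)\big)\,dt/t$. The cocycle relation gives $dc_\gamma=(\gamma-1)\eta$. So the residue $A_1$ of $\eta$ at $t=0$ is $\Gamma$-invariant. It lies in $\mathfrak b$, because the entries of $\eta$ below the diagonal have no pole. The form $\dlog z$ has non-zero residue along the boundary circles. Hence we can write
$$\eta=A_0\dlog z+A_1\dlog(z-1)+dZ,\qquad A_0\in\Md(\Qp),\quad Z\in\Md(\cA[1/t]).$$
Put
$$l_\gamma=A_0\log\frac{\gamma z}{z}+A_1\log\frac{\gamma z-1}{z-1}.$$
The cocycle $c_\gamma-l_\gamma-(\gamma-1)Z$ takes constant values and has derivative zero at $\gamma=1$, so it vanishes. After multiplying all vectors by $1-\epsilon Z$, the action of $\gamma$ becomes $(1-\epsilon l_\gamma)\gamma$. By \eqref{eq first}, this is $U_\gamma^{-1}\gamma$ for the pair $\epsilon A$.

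\textbf{Step 3.} \emph{The lattice.} The module is now $(1-\epsilon Z)(z-1)^{-k}\cA[\epsilon]^d$. We have $H_1(\epsilon A)=1+\epsilon L$, where $L$ is $A_0$ times the Taylor polynomial of degree $N$ of $\log z$ at $1$. Since $A_1\in\mathfrak b$, we have $l_\gamma-(\gamma-1)L\in\mathfrak E$. Therefore $Z+L$ is $\Gamma$-invariant modulo $\mathfrak E$. The invariants of $\cA[1/t]/t^j\cA$ are represented by elements of $\Qp$. So $Z+L\equiv-g_1\pmod{\mathfrak E}$ for some $g_1\in\Md(\Qp)$, and the module equals
$$H_1(\epsilon A)(1+\epsilon g_1)(z-1)^{-k}\cA[\epsilon]^d.$$

\textbf{Step 4.} \emph{Frobenius.} Write it as $(\Phi_0+\epsilon P_1)\varphi$. Commutation with $\gamma$ says that $(\gamma-1)P_1=l_\gamma\Phi_0-\Phi_0\varphi(l_\gamma)$ on the outer circle. Put
$$\Phi_1=P_1-A_1\Phi_0\log(1-1/z)+\Phi_0A_0\log w+\Phi_0A_1\log(1-\varphi z).$$
The relation becomes $(\gamma-1)\Phi_1=(A_\infty\Phi_0-p\Phi_0A_0)\log(\gamma z/z)$. Differentiating in $\gamma$, we get $d\Phi_1=(A_\infty\Phi_0-p\Phi_0A_0)\dlog z$. Taking residues shows that $A_\infty\Phi_0=p\Phi_0A_0$, and then $\Phi_1$ is constant.

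Thus the gluing datum of $\rho_\epsilon$ is described by the matrices $W,P,U_\sigma$ attached to
$$(\Phi_0+\epsilon\Phi_1,\ 1+\epsilon g_1,\ 1,\ \epsilon A_1).$$
The corresponding $S$ is a Frobenius invariant basis lifting that of $\rho_0$. So $\Psi$ sends this tangent vector to a conjugate of $\rho_\epsilon$ under $1+\epsilon\Md(\Qp)$. The variable $h$ removes the conjugation.
\end{proof}

\section{Crystalline points on curves and main theorem}\label{sec main}
We now combine the two preceding sections into a local density theorem, and then pass to curves.

\subsection{Density in a weighted cone}
Let $\mathcal G$ be the set of $(\Phi,g,a)\in\GL_d(\Qp)^2\times\mathfrak b$ such that $a$ and $p\Ad\Phi-1$ are invertible, and
\begin{equation}\label{eq a0}
a_0=(p\Ad\Phi-1)^{-1}(gE_{11}ag^{-1})
\end{equation}
is generic. This set is open, and stable under scaling $a$.

\begin{lemma}\label{lem G}
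The projection of $\mathcal G$ to $\GL_d(\Qp)^2$ is dense.
\end{lemma}
\begin{proof}
If we do not require the eigenvalues of $a_0$ to lie in $\Qp$, the conditions are Zariski open. They can be satisfied. Indeed, $b=gE_{11}ag^{-1}$ can be any rank one matrix with non-zero trace. Take $\Phi=\diag(\phi_i)$ and let $|\phi_i/\phi_j|\to\infty$ for $i<j$. Then $a_0$ tends to a triangular matrix with diagonal $b_{ii}/(p-1)$.

Having $d$ distinct eigenvalues in $\Qp$ is a $p$-adically open condition. So it suffices to achieve it for a dense set of $(\Phi,g)$. Suppose that $p\Ad\Phi-1$ is invertible and that the first column $e_1$ of $g$ is a cyclic vector for $\Phi$. There is a basis $e_1,\ldots,e_d$ with $\Phi e_j=e_{j+1}+c_je_1$, where $e_{d+1}=0$. Define $a_0e_j=p^{j-1}e_j$. Then
$$(p\Phi a_0-a_0\Phi)e_j=(p^j-1)c_je_1.$$
So $(p\Ad\Phi-1)a_0$ has image $\Qp e_1$ and trace $p^d-1\neq0$. It is therefore of the form $gE_{11}ag^{-1}$ with $a\in\mathfrak b$ invertible.
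\end{proof}

For $\tau\in\Qp^\times$, put $\Delta_\tau=\diag(\tau,\tau^2,\ldots,\tau^d)$.

\begin{lemma}\label{lem approx}
Suppose that $p\Ad\Phi_0-1$ is invertible. Let $(\Phi,g,a)\in\mathcal G$ with $(\Phi,g)$ close to $(\Phi_0,g_0)$, and let $\epsilon>0$ be small. For $\tau=p^m$ with $m$ large, there are $(\Phi',g',a')$ within $\epsilon$ of $(\Phi,g,a)$ and a crystalline point
$$\rho_m=\Psi(\Phi',g',1,\Delta_\tau a')+O(\tau^{d+1})\in X(\Qp)$$
with weights $k_i+\tau^ia'_{ii}$.
\end{lemma}
\begin{proof}
Let $a_0$ be as in \eqref{eq a0}, and put $\widetilde g=ga^{-1}$ and $\delta_i=a_{ii}$. Then $\delta_1\widetilde gE_{11}\widetilde g^{-1}=gE_{11}ag^{-1}$. So Proposition \ref{prop pairs} applies to $(a_0,\widetilde g,\delta)$, with $r=d$, $m_j=jm$ and an error as small as we wish. It gives a rational balanced pair
$$A_0=\tau a_0',\qquad A_1=\widetilde g'\Delta_\tau\diag(\delta')\widetilde g'^{-1}.$$
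Put $g'=\widetilde g'a$. Then $g'^{-1}A_1g'=\Delta_\tau a'$, where
$$a'=(\Delta_\tau^{-1}a^{-1}\Delta_\tau)\diag(\delta')\,a\in\mathfrak b.$$
The first factor tends to $\diag(\delta)^{-1}$ as $\tau\to0$, so $a'$ is close to $a$.

The matrices $\tau^{-1}A_\infty$ and $pa'_0$ have the same distinct eigenvalues, and are close to $p\Phi a_0\Phi^{-1}$ and $pa_0$. By continuity of eigenvectors, $A_\infty=p\Phi'A_0\Phi'^{-1}$ with $\Phi'$ close to $\Phi$.

Lemma \ref{lem denom}, applied to $A$ and to $(-A_\infty,A_1)$, provides $F_0$ and $F_\infty$. The point $\rho_m=\cR(\Phi',g',A,F_0,F_\infty)$ is crystalline by Lemma \ref{lem cris}. The estimate follows because $\cR$ is Lipschitz near the base tuple.
\end{proof}

We call a point of $X\times\mathbb A^e$ crystalline if its image in $X$ is.

\begin{thm}\label{thm local}
Every neighbourhood of a crystalline point of $X(\Qp)$ contains infinitely many smooth crystalline points $\rho_0\in X(\Qp)$ with regular weights and the following property. There are $e\geq0$, local analytic coordinates $\xi_1,\ldots,\xi_n$ on $X\times\mathbb A^e$ centred at $(\rho_0,0)$, integers $0\leq o_\nu\leq d$, and an open set $O\subset\Qp^n$ with $0$ in its closure, such that:
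\begin{quote}
for each $q\in O$ there is a sequence $(\tau_j,q_j)\to(0,q)$ in $\Qp^\times\times O$ for which the points with coordinates $\xi=\tau_j^{\,o}q_j$ are crystalline.
\end{quote}
The weights of these points differ from those of $\rho_0$, and tend to them $p$-adically.
\end{thm}
\begin{proof}
By Lemma \ref{lem G} and the remark after Lemma \ref{lem cris}, we may move the given point so that $(\Phi_0,g_0)$ lies in the projection of $\mathcal G$. Lemma \ref{lem approx} then gives nearby crystalline points with weights $k_i+\tau^ia'_{ii}$, and these are distinct for small $\tau$. Start again from such a point, and move it once more so that $(\Phi_0,g_0)$ lies in the projection of $\mathcal G$. There are infinitely many choices, since $\det\Phi_0$ can vary.

Now Proposition \ref{prop tangent} applies. A linear projection $\Md(\Qp)^l\to T_{\rho_0}X$ is a local chart on $X$. It therefore defines a local analytic retraction of $\Md(\Qp)^l$ onto $X(\Qp)$. The composite $\widetilde\Psi$ of $\Psi$ with this retraction is a submersion at $\pi_0$. Complete it to a local isomorphism $(\widetilde\Psi,\psi)$ onto a neighbourhood of $(\rho_0,0)$ in $X\times\mathbb A^e$.

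Through this isomorphism, take as coordinates the entries of $\Phi-\Phi_0$, $g-g_0$ and $h-1$, with $o=0$, and the entries $a_{ij}$ for $i\leq j$, with $o=i$. Let $O$ be the set where $(\Phi,g,a)\in\mathcal G$ and $(\Phi,g,h)$ is close to $(\Phi_0,g_0,1)$. Scaling $a$ shows that $0$ is in its closure.

Given a point of $O$, take $\rho_m$ from Lemma \ref{lem approx}, and put $\pi_m=(\Phi',g',h,\Delta_\tau a')$. The crystalline point $(h\rho_mh^{-1},\psi(\pi_m))$ has the coordinates of $\pi_m$ up to $O(\tau^{d+1})$. After division by $\tau^o$, this error is $O(\tau)$. We get the sequence by letting first $m\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Joining two points by a curve}
We use the local Bertini theorem of Flenner and Trivedi \cite{Fle,Tri}. Let $J$ be a proper ideal of a noetherian local ring, and fix finitely many primes not containing $J$. Then there is $h\in J$ which lies in none of these primes, and such that $h\notin\fq^{(2)}$ for every prime $\fq\not\supset J$.

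\begin{lemma}\label{lem curve}
Let $R$ be a complete noetherian local $\Zp$-flat normal Cohen--Macaulay domain with finite residue field, of dimension at least $2$. Let $\fx\neq\fy$ be primes corresponding to closed points of $\operatorname{Spec}R[1/p]$, with $R$ regular at $\fy$. Then $R$ has a two-dimensional quotient domain whose spectrum contains $\fx$ and $\fy$, and which is regular at $\fy$.
\end{lemma}
\begin{proof}
We cut $R$ by elements of $J=\fx\cap\fy$, keeping the following properties: the ring is Cohen--Macaulay, $\Zp$-flat, and regular at $\fy$ and at all height one primes other than $\fx$.

Suppose that $\dim R\geq3$, so that $R$ is normal. Let $\mathcal S$ be the finite set of singular primes of height two other than $\fx$. Choose $h\in J$ as above, outside the primes in $\mathcal S$ and the minimal primes of $(p)$. By prime avoidance, choose $f\in p^2J$ outside $\fy^{(2)}$ and outside the minimal primes of $(h)$. Put $h_c=h+cf$ for $c\in\Zp$. Then $R/h_c$ is Cohen--Macaulay and flat, and it is regular at $\fy$ for all but at most one $c$.

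Let $\fq\neq\fx,\fy$ be a height two prime containing $h_c$. After excluding finitely many $c$, we have $\fq\notin\mathcal S$. We must show that $h_c\notin\fq^{(2)}$.
\begin{itemize}
\item If $p\in\fq$, then $f\in\fq^2$, and this is clear.
\item If $p\notin\fq$ and $f\in\fq$, then $\fq$ is one of the finitely many minimal primes of $(h,f)$. Each excludes at most one $c$.
\item Otherwise, $h_c\in\fq^{(2)}$ would make $-c$ a critical value of $h/f$ on the regular locus of $R[1/f]$. There are only finitely many such values. Indeed, $h/f$ is algebraic over $\Qp$ on each irreducible component of the zero locus of its continuous differential.
\end{itemize}
So we can continue until the dimension is $2$. The punctured spectrum of a two-dimensional Cohen--Macaulay local ring is connected, and here its irreducible components can meet only at $\fx$. Hence the component through $\fy$ contains $\fx$.
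\end{proof}

\begin{lemma}\label{lem lift}
Every semisimple $\overline\rho:G_{\Qp}\to\GL_d(\Fp)$ has a crystalline lift to $\GL_d(\Zp)$. If $p=2$, its determinant can be taken to be trivial on $-1$.
\end{lemma}
\begin{proof}
We may assume that $\overline\rho$ is irreducible. It is then absolutely irreducible, of some dimension $n$, over its field of endomorphisms $\mathbb F$. Over $\overline{\mathbb F}_p$, this $n$-dimensional representation is induced from a character $p^ax\mapsto\mu^a\overline x^{\,h}$ of $\mathbb Q_{p^n}^\times$, where $x$ denotes a unit. The element $p$ acts by the scalar $\mu$, so $\mu\in\mathbb F$. If $p=2$ we can take $h$ even, since it only matters modulo $2^n-1$.

The character $p^ax\mapsto[\mu]^ax^h$ is crystalline. Its induction has traces in $W(\mathbb F)$ and absolutely irreducible reduction, so it is defined over $W(\mathbb F)$ \cite{Car}. Restrict scalars to $\Zp$. The sum of the weights is a multiple of $h$, which gives the last assertion.
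\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm main}]
\textbf{Step 1.} \emph{A first curve.} After enlarging the coefficient field, $\rho$ has a lattice with semisimple reduction. So $\rho$ is a point of the space $X$ attached to a semisimple $\overline\rho$ over $\Fp$. By \cite{BIP1}, the irreducible components of the framed deformation ring are $\Zp$-flat normal complete intersections. There is one component if $p$ is odd. If $p=2$ there are two, distinguished by the value of the determinant at $-1$. (These statements descend from a finite unramified extension of $\Zp$.)

By Lemma \ref{lem lift} and Theorem \ref{thm local}, the component containing $\rho$ contains a point $\rho_0\neq\rho$ as in that theorem. Apply Lemma \ref{lem curve} to these two points. Adjoin to the resulting domain a $(d+1)$-th root $s$ of an element which is a uniformizer at $\rho_0$, and normalize. The rigid generic fibre of this normal domain is a smooth curve without boundary, and it is connected \cite[\S7.3]{dJ}. It has a point $c_*$ above $\rho$, and a $\Qp$-point $c_0$ above $\rho_0$ at which $s$ is a local coordinate.

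Let $C$ be a connected affinoid in this curve whose interior contains the Berkovich path from $c_0$ to $c_*$. We obtain a map $f:C\to X\times\{0\}\subset X\times\mathbb A^e$, with $\xi(f(s))=O(s^{d+1})$ near $c_0$.

\textbf{Step 2.} \emph{Perturbations.} Choose an affinoid open in $X\times\mathbb A^e$ containing $f(C)$. On it, choose derivations $\partial_1,\ldots,\partial_n$ of operator norm at most $p^{-2}$ which form a basis of the tangent space at the smooth point $(\rho_0,0)$. The operator $\exp(\sum v_\nu\partial_\nu)$ converges for $|v|\leq1$ and is a ring homomorphism. Composing it with $f$ gives a morphism
$$\mathcal F:C\times\{|v|\leq1\}\to X\times\mathbb A^e,\qquad\mathcal F(c,0)=f(c).$$
Near $(c_0,0)$, the map $(s,v)\mapsto(s,\xi(\mathcal F(s,v)))$ has an analytic inverse $(s,\xi)\mapsto(s,\Lambda(s,\xi))$. We have $\Lambda(s,0)=O(s^{d+1})$.

Fix a small ball about $0$ in $\cO(C)^n$. Call an element $v$ of this ball \emph{adapted} if $v(c_*)=0$ and, near $c_0$,
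$$\xi(\mathcal F(s,v(s)))=s^o\,q(s)\qquad\text{with $q(s)$ holomorphic and }q(0)\in O.$$
Adapted elements exist. Take $P\in\cO(C)$ with $P(c_*)=0$ and $P(c_0)\neq0$, and take $q\in O$. Let $v$ be $P$ times the Taylor polynomial in $s$, of degree $d$, of $\Lambda(s,s^oq)/P$. It tends to $0$ with $q$, and it is adapted for small $q$ because all $o_\nu\leq d$.

\textbf{Step 3.} \emph{Adding one crystalline point.} Let $v$ be adapted, with function $q(s)$. Let $c_1,\ldots,c_j\neq c_0$ be points at which $\mathcal F(c,v(c))$ is crystalline. Choose $P\in\cO(C)$ which vanishes at $c_*,c_1,\ldots,c_j$ but not at $c_0$. On a small closed disc about $c_0$, and for small $\eta\in\Qp^n$, the function
$$w_\eta(s)=\frac{\Lambda\big(s,s^o(q(s)+\eta)\big)-v(s)}{P(s)}$$
is analytic, of norm $O(|\eta|)$.

By Theorem \ref{thm local}, there are $(\tau,q')$ arbitrarily close to $(0,q(0))$, with $\tau\neq0$, such that $\xi=\tau^oq'$ is crystalline. Put $\eta=q'-q(\tau)$. Let $Q(s)$ be the polynomial remainder of $w_\eta$ on division by $s^{d+1}(s-\tau)$. By Weierstrass division on the fixed disc, its coefficients are $O(|\eta|)$, uniformly in $\tau$. So
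$$v'=v+P\,Q(s)\in\cO(C)^n$$
is as close to $v$ as we wish. It agrees with $v$ at $c_*,c_1,\ldots,c_j$. At the point $c_{j+1}$ of the disc where $s=\tau$, it gives the crystalline point $\xi=\tau^oq'$. Finally $v'$ is adapted, with $q(0)$ replaced by $q(0)+\eta$, because $O$ is open.

\textbf{Step 4.} \emph{The limit.} Iterate Step 3, with corrections tending to $0$ and with $c_j\to c_0$. By the last assertion of Theorem \ref{thm local}, we can choose the weights at each step to be regular and different from all earlier ones. Let $v$ be the limit. The map $c\mapsto\mathcal F(c,v(c))$ sends $c_*$ to $(\rho,0)$, and sends every $c_j$ with $j\geq1$ to the crystalline point chosen for it. Let $\rho_C$ be the pullback of the universal representation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
Apply Theorem \ref{thm main} to the sum of two copies of $\Ind_{G_K}^{G_{\Qp}}T[1/p]$, and restrict the family to $G_K$. This gives (1). In particular, writing $d$ for the rank of the family, we have a $G_K$-equivariant surjection $\cO(C)^d\to T[1/p]$ which factors through evaluation at $c_*$. Let $L$ be the preimage of $T$ in $p^{-a}(\cO(C)^\circ)^d$, where $a$ is so large that $L\to T$ is onto.

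By the choice of $C$, the points $c_0$ and $c_*$ lie in the same connected component of the interior of $C$. The Green function of this component with pole at $c_*$ is a positive constant near $c_0$. By the Poisson--Jensen formula \cite{Thu}, there is $\theta<1$ such that $|f(c_*)|=O(\theta^j)$, uniformly for $f\in\cO(C)^\circ$ vanishing at $c_1,\ldots,c_j$.

So for a suitable $c$, the kernel of $L\to V_1\oplus\cdots\oplus V_{cn}$ maps into $p^nT$. The image of $L$ in this direct sum is the required lattice.
\end{proof}

\subsection{Comparison with known results}
The usual families with Zariski dense crystalline fibres impose strong conditions on \emph{all} their fibres. If the weights are bounded, then every fibre is crystalline \cite{BC}. In the refined families which make up the infinite fern, every fibre is trianguline \cite{KPX}. Corollary \ref{cor main} shows that without such hypotheses, accumulation of crystalline fibres on a curve puts no restriction on the representations which occur in the other fibres.

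Theorem \ref{thm main} implies Theorem \ref{thm dense} for the components to which it applies. Our proof uses the description of the components in \cite{BIP1}, but not the infinite fern. Part (2) of Corollary \ref{cor main} refines the loose lifting theorem of \cite{GL}: all the lifts come from a single sequence of crystalline representations of one dimension, and their rank is linear in $n$. The logic is opposite to that of \cite{Gao}. There, crystalline approximation is used to prove overconvergence; here, overconvergence enters in Proposition \ref{prop tangent} to produce the approximation.

Several of our tools are classical. Lemma \ref{lem hyper} is a degenerate case of the hypergeometric theory in \cite{BH}. Lemma \ref{lem frob} is the Frobenius pullback of a logarithmic crystal written in matrices, and Lemma \ref{lem schles} is a Schlesinger transformation in the sense of \cite{JM}. Encoding a Hodge filtration by a modification at the zeros of $t$ is due to Berger \cite{Ber08}. The passage from a differential equation to an action of automorphisms close to the identity is studied in \cite{Pul}. The stability of \'etaleness under small perturbations, which underlies the map $\cR$, goes back to \cite{KL}. The map $\mathcal F$ is a spray in the sense of \cite{Gro}.

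\end{document}
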